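# An elementary proof of the explicit design theorem for O(2ⁿ) and U(2ⁿ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell, Servedio and Paredes constructed strongly explicit ε-approximate $k$-designs for $\mathrm O(2^n)$ and $\mathrm U(2^n)$ with seed length $O(nk+\log(1/\varepsilon))$, for all $k$ and over a fixed gate set. We prove their theorem from scratch in three short lemmas. The proof uses the spectral theorem and Parseval's identity. It uses no irreducible representations, no constant-degree expanders, and no theorem on universal gate sets.

## 1. The theorem and its known proofs

Let $N=2^n$, let $G$ be $\mathrm U(N)$, $\mathrm{SO}(N)$ or $\mathrm O(N)$, and put
$$\rho(g)=g^{\otimes k}\otimes\bar g^{\otimes k},\qquad \Pi=\mathbb E_{g\sim\mathrm{Haar}(G)}\,\rho(g).$$
As in [OSP], a random element $g\in G$ is an *ε-approximate $k$-design* if $\mathbb E\rho(g)-\Pi$ has Schatten 1-norm at most $\varepsilon$.

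Let $\Omega=\{\pm1,\pm i\}$ in the unitary case and $\Omega=\{\pm1\}$ in the orthogonal cases. Our gates are
$$\mathrm{CNOT},\qquad H,\qquad \mathrm{diag}(1,\omega)\ \ (\omega\in\Omega),\qquad R,\qquad R^{-1},$$
where $H$ is the Hadamard gate and $R$ is the real rotation by the angle $2\pi\sqrt2$. This set is closed under inverses.

**Theorem** ([OSP, Theorem 1.1]). *For all $n,k\ge1$ and $0<\varepsilon\le1/2$, there is an ε-approximate $k$-design for $G$ that is sampled from $O(nk+\log(1/\varepsilon))$ uniform bits, and so has cardinality $\mathrm{poly}(N^k/\varepsilon)$. Each element is an $n$-qubit circuit of $S=\mathrm{poly}(nk)\log(1/\varepsilon)$ gates, computed from the seed in deterministic time $\mathrm{poly}(S)$.*

For $G=\mathrm O(N)$ and $2k\ge N$, one seed bit decides whether to negate the first column of the output. The construction of [OSP] contains the same step, and Remark 1 shows that no fixed gate set can avoid it.

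### Previous proofs

The original proof [OSP] establishes a spectral gap using Schur–Weyl duality and Oliveira's Wasserstein contraction theorem. It passes to fixed gates by the theorems of Bourgain–Gamburd and Benoist–de Saxcé. It then shortens the seed by derandomized squaring on Alon's explicit expanders.

The simplest later route that we know is due to Haah, Liu and Tan [HLT]. They prove a gap $\Omega(1/k)$ for random Pauli rotations by estimating the Casimir operator in each irreducible representation. This uses the representation theory of $\mathfrak{su}(2)$, with a separate treatment of $\mathrm{SO}(N)$. For the seed length they invoke the amplification theorem of [OSP]. Their angles depend on $k$, so a fixed gate set requires a further compilation step.

Baer and Haah [BH] improve this gap to a constant, by a Knabe-type argument on top of an exact $\mathfrak{su}(2)$ computation from [HLT]. Dong and Fan [DF] compute the gap exactly. These walks still have to be compiled and derandomized. Anshu, Balasubramanian, Haferkamp, Harrow and Tan [ABHHT] obtain the unitary case with no derandomization step and with much shorter circuits than ours. Their proof rests on [BH] and on Kassabov's bounds for Kazhdan constants.

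### What is new

We do not improve the parameters. The contribution is a complete proof in which each of the three steps is a short calculation.

1. **The gap.** The only bound needed on the Casimir operator follows from the triangle inequality applied to a commutator. One argument covers both groups (Lemma 1).
2. **The gates.** A single rotation angle of order $1/k$ suffices, and a power of $R$ provides it exactly. No gate is approximated (Lemma 2).
3. **The seed.** The expanders in derandomized squaring can be replaced by one bilinear formula over $\mathbb F_2$. Its degree as a graph is very large. However, the cost adds up in the *square root* of the seed length, where it is a geometric series plus a logarithmic term (Lemma 3).

Several ideas are borrowed. Pauli rotations and the use of the Casimir operator come from [HLT]. Lemma 1 is an algebraic form of the Bochner–Lichnerowicz argument (see [BE]), and anticommuting triples are also counted in [HLT, BH]. Derandomized squaring is due to Rozenman and Vadhan [RV], with operator versions in [CMR, JMRW, OSP]. Our bilinear formula is a small-bias generator [NN] made from standard Toeplitz hashing. Quadratic small-bias generators go back to [MST].

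## 2. Conventions

Until the end of Section 6, $G$ is $\mathrm U(N)$ or $\mathrm{SO}(N)$. By the spectral theorem, $G=\exp(\mathfrak g)$, where $\mathfrak g$ consists of the skew-Hermitian or the real skew-symmetric matrices, respectively.

By invariance of Haar measure, $\Pi$ is the orthogonal projection onto the vectors fixed by all $\rho(g)$. Let $W\subseteq(\mathbb C^N)^{\otimes2k}$ be the orthogonal complement of these vectors. Every $\rho(g)$ preserves $W$. For a random $g\in G$, define, in operator norm,
$$\operatorname{bias}(g)=\|\mathbb E\rho(g)-\Pi\|=\big\|\mathbb E\rho(g)|_W\big\|.$$
If $g,g'$ are independent, then $\operatorname{bias}(gg')\le\operatorname{bias}(g)\operatorname{bias}(g')$.

An *$(s,L,h)$-sampler* assigns to each $x\in\mathbb F_2^s$ a circuit $g_x\in G$ of at most $L$ gates, such that $\operatorname{bias}(g_x)\le2^{-h}$ for uniform $x$.

## 3. The gap

Let $X,Z$ be the usual Pauli matrices and let $J=XZ=|1\rangle\langle0|-|0\rangle\langle1|$. The Pauli group is
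$$\mathcal P=\{\omega X^aZ^b:\ \omega\in\Omega,\ a,b\in\mathbb F_2^n\}.$$
All averages over $\mathcal P$ are uniform.

Each $P\in\mathcal P$ satisfies $P^2=\sigma(P)I$, where $\sigma(P)=\omega^2(-1)^{a\cdot b}$. Call $P$ *skew* if $\sigma(P)=-1$, that is, if $P^\dagger=-P$. Otherwise $P$ is Hermitian. Over $\mathbb R$, the set $\mathcal P$ spans all complex (respectively, real) matrices. Taking skew parts shows that its skew elements span $\mathfrak g$.

For skew $P$, let
$$D_P=\frac{d}{dt}\Big|_{t=0}\rho(e^{tP})=\sum_{j=1}^{k}P_{(j)}+\sum_{j=k+1}^{2k}\bar P_{(j)},$$
where the subscript names the tensor factor acted on. For Hermitian $P$, let $D_P=0$. Each $D_P$ is skew-Hermitian, preserves $W$, and has norm at most $2k$. Also $D_{-P}=-D_P$, and $D_P=0$ for scalar $P$.

If $P$ and $Q$ are skew, then $[P,Q]=PQ-(PQ)^\dagger$. This equals $2PQ$ if $PQ$ is skew, and $0$ otherwise. Hence
$$[D_P,D_Q]=2D_{PQ}\qquad(P,Q\text{ skew}).\tag{1}$$

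**Lemma 1.** *The operator $\Delta=\mathbb E_P\,D_P^\dagger D_P=-\mathbb E_P\,D_P^2$ is at least $1/8$ on $W$.*

**Proof.** First, $\Delta$ commutes with every $D_Q$. Indeed, for skew $Q$ and any $P$, (1) gives
$$[D_P^2,D_Q]=2(D_PD_{PQ}+D_{PQ}D_P),$$
both sides being zero if $P$ is Hermitian. Since $Q^2=-I$, the substitution $P\mapsto PQ$ negates the right side. So its average over $P$ is zero.

Now let $\Delta v=\lambda v$ for a unit vector $v\in W$, so that $\lambda=\mathbb E_P\|D_Pv\|^2$. Then $\lambda>0$. Otherwise every $D_P$ would annihilate $v$, and $v$ would be fixed by $\exp(\mathfrak g)=G$. By the commutation just proved,
$$\mathbb E_{P,Q}\|D_PD_Qv\|^2=\mathbb E_Q\langle D_Qv,\Delta D_Qv\rangle=\lambda^2 .$$
For skew $P,Q$, (1) and the triangle inequality give
$$\|D_{PQ}v\|^2\le\tfrac12\|D_PD_Qv\|^2+\tfrac12\|D_QD_Pv\|^2.$$
Averaging, and writing $A=PQ$, we obtain
$$\lambda^2\ \ge\ \mathbb E_A\big[\kappa(A)\,\|D_Av\|^2\big],\qquad \kappa(A)=\Pr_P[P\text{ and }P^{-1}A\text{ are skew}].\tag{2}$$

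Only skew, nonscalar $A$ contribute. For such $A$, write $PA=c(P)AP$ with $c(P)=\pm1$. Then $c$ is a nontrivial character of $\mathcal P$, so $\mathbb Ec=0$. Squaring $P^{-1}A$ shows that $\sigma(P)\sigma(P^{-1}A)=-c(P)$. Therefore
$$\kappa(A)=\mathbb E_P\,\frac{(1-\sigma(P))(1-\sigma(P^{-1}A))}{4}=\frac{1-2\,\mathbb E\sigma}{4}.$$
We have $\mathbb E\sigma=0$ for $\mathrm U(N)$ and $\mathbb E\sigma=1/N$ for $\mathrm{SO}(N)$. So $\kappa(A)\ge1/8$ unless $G=\mathrm{SO}(2)$, and (2) gives $\lambda^2\ge\lambda/8$.

For $\mathrm{SO}(2)$ we have $\Delta=-D_J^2/4$. The eigenvalues of $D_J$ are sums of $2k$ numbers $\pm i$, so $\lambda$ is a positive integer. ∎

## 4. A weak sampler over fixed gates

**Lemma 2.** *There is a $(2n+2,\ O(n+k),\ h_0)$-sampler with $h_0=1/(900k^2)$.*

**Proof.** *The angle.* Take the least integer $j$ with $(\sqrt2+1)^j\ge13k$, so that $(\sqrt2+1)^j\le32k$. Expand $(\sqrt2-1)^j=m_0+m\sqrt2$ with integers $m_0,m$. By the binomial theorem, $|m|\le(\sqrt2+1)^j\le32k$. Put $\theta=2\pi(\sqrt2-1)^j$. Since $R=e^{2\pi\sqrt2J}$,
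$$e^{\theta J}=R^m,\qquad \frac1{6k}\le\theta\le\frac1{2k}.$$

*The sampler.* Use the seed to pick a uniform $P\in\mathcal P$. Output $g_P=e^{\theta P}$ if $P$ is skew and nonscalar, and $g_P=I$ otherwise. In all cases $\rho(g_P)=e^{\theta D_P}$.

*The bias.* Pairing $P$ with $-P$ gives $\mathbb E\rho(g_P)=\mathbb E\cosh(\theta D_P)$. The eigenvalues of $\theta D_P$ have the form $it$ with $t\in[-1,1]$, and $0\le\cos t\le1-t^2/3$ on this interval. Hence
$$0\preceq\mathbb E\rho(g_P)\preceq I-\theta^2\Delta/3.$$
By Lemma 1, the bias is at most $1-\theta^2/24\le1-h_0\le2^{-h_0}$.

*The circuit.* Let $P=\omega X^aZ^b$ be skew and nonscalar. After conjugating by one $H$ gate if necessary, we have $a\ne0$. Say $a_1=1$. Then
$$P=|1\rangle\langle0|\otimes M-|0\rangle\langle1|\otimes M^\dagger,\qquad M=\omega X^{a'}Z^{b'},$$
where primes delete the first coordinate. Let $C=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes M$. Then $P=C(J\otimes I)C^{-1}$, so
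$$e^{\theta P}=C\,(R^m\otimes I)\,C^{-1}.$$
The operator $C$ is a product of $\mathrm{diag}(1,\omega)$, fewer than $n$ CNOTs, and fewer than $n$ controlled-$Z$ gates. A controlled-$Z$ is a CNOT conjugated by $H$ on its target. The total is $O(n+k)$ gates. ∎

## 5. Amplification

**Lemma 3.** *An $(s,L,h)$-sampler with $h>0$ yields an $(s',\,2L,\,3h/2)$-sampler with*
$$\sqrt{s'}\le\sqrt s+\sqrt{3h}+3 .$$

**Proof.** *The sampler.* Put
$$r=\lceil3h/2\rceil+2,\qquad p=\big\lceil\sqrt{s/r}\,\big\rceil,\qquad q=\big\lceil\sqrt{sr}\,\big\rceil.$$
Since $pq\ge s$, we can label the coordinates of $\mathbb F_2^s$ by distinct pairs $(i,j)\in[p]\times[q]$. The new seed consists of the old seed $x$, bits $u_{i,t}$ for $i\in[p]$ and $0\le t<r$, and bits $w_1,\dots,w_{q+r-1}$. Define $z\in\mathbb F_2^s$ and the output $g'$ by
$$z_{ij}=\sum_{t=0}^{r-1}u_{i,t}\,w_{j+t},\qquad g'=g_{x+z}^{-1}\,g_x.\tag{3}$$
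The circuit has at most $2L$ gates. The seed length is
$$s'=s+pr+q+r-1\le s+2\sqrt{sr}+2r\le\big(\sqrt s+\sqrt{2r}\big)^2,$$
and $\sqrt{2r}\le\sqrt{3h+6}\le\sqrt{3h}+3$.

*The shift.* For $y\in\mathbb F_2^s$, let $\beta(y)=\mathbb E(-1)^{y\cdot z}$, and set $y_{ij}=0$ for unused labels. Averaging over $u$ gives
$$\beta(y)=\Pr_w\Big[\sum_j y_{ij}w_{j+t}=0\ \text{ for all }i,t\Big].$$
If row $i$ of $y$ is nonzero, its $r$ equations have distinct last variables, so they are linearly independent. Thus $\beta(0)=1$, and $0\le\beta(y)\le2^{-r}$ for $y\neq0$.

*The bias.* Fix a unit vector $v\in W$. Let $f(x)=\rho(g_x)v$ and $\hat f(y)=\mathbb E_x(-1)^{x\cdot y}f(x)$. Fourier expansion gives
$$\langle v,\mathbb E\rho(g')v\rangle=\mathbb E\langle f(x+z),f(x)\rangle=\sum_y\beta(y)\|\hat f(y)\|^2,\tag{4}$$
and Parseval's identity gives $\sum_y\|\hat f(y)\|^2=1$.

Write $\alpha=2^{-h/2}$. By hypothesis $\|\hat f(0)\|^2\le\alpha^4$, and by the choice of $r$ we have $2^{-r}\le\alpha^3/4$. So (4) is nonnegative and at most
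$$\alpha^4+\frac{\alpha^3}{4}(1-\alpha^4)\le\alpha^4+\alpha^3(1-\alpha)=\alpha^3.$$
This holds for every unit vector of the complex space $W$. Hence $\mathbb E\rho(g')|_W$ is positive semidefinite, with norm at most $\alpha^3=2^{-3h/2}$. ∎

## 6. Proof of the theorem

Start from Lemma 2 and apply Lemma 3 a total of $d=\lceil\log_{3/2}(900nk^3)\rceil$ times. The parameters $h_i=(3/2)^ih_0$ satisfy $h_{d-1}<nk\le h_d$. The resulting sampler has bias at most $2^{-nk}$, and its circuits have $2^d\cdot O(n+k)=\mathrm{poly}(nk)$ gates. Its seed length $s_d$ satisfies
$$\sqrt{s_d}\le\sqrt{2n+2}+3d+\sum_{i<d}\sqrt{3h_i}\le\sqrt{2n+2}+3d+10\sqrt{nk}.$$
Since $d=O(\log(2nk))$, this gives $s_d=O(nk)$.

Multiply $\ell=2+\lceil\log_2(1/\varepsilon)/(nk)\rceil$ independent samples. The product has bias at most $\varepsilon/N^{2k}$. Since $\rho$ has dimension $N^{2k}$, the error in Schatten 1-norm is at most $\varepsilon$. The seed has $\ell s_d=O(nk+\log(1/\varepsilon))$ bits, and the circuit has $S=\mathrm{poly}(nk)\log(1/\varepsilon)$ gates.

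To print the circuit, unfold (3). This gives $\ell$ binary trees of depth $d$. Each inner node computes one shift $z$, and each leaf prints a circuit from Lemma 2 or its inverse. The parameters $m,d,r,p,q$ need only integer arithmetic. The running time is therefore $\mathrm{poly}(S)$. This proves the theorem for $\mathrm U(N)$ and $\mathrm{SO}(N)$.

For $\mathrm O(N)$, let $F_j$ be the reflection that negates coordinate $j$. Multiply the $\mathrm{SO}(N)$ design on the right by $F_1$ with probability $1/2$. The same operation turns Haar measure on $\mathrm{SO}(N)$ into Haar measure on $\mathrm O(N)$. So the error operator is multiplied by the contraction $(I+\rho(F_1))/2$, and its Schatten 1-norm does not increase.

If $2k<N$, this step can be omitted, because the two groups fix the same vectors. Indeed, if $\mathrm{SO}(N)$ fixes $v$, then $\rho(F_1)v=\rho(F_j)v$ for all $j$. Each standard basis tensor omits some index $j$, and $\rho(F_j)$ leaves its coefficient in $v$ unchanged. Hence $\rho(F_1)v=v$. ∎

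## 7. Two remarks

Neither remark is used in the proof.

**Remark 1 (the column sign is necessary).** Suppose $2k\ge N$. The determinant tensor, padded with copies of $\sum_i e_i\otimes e_i$, is fixed by $\mathrm{SO}(N)$ and negated by $F_1$. So an $\mathrm O(N)$ design with $\varepsilon<1$ must contain matrices of determinant $-1$.

On $n\ge3$ qubits, CNOT has determinant $1$, and a one-qubit gate $\gamma$ has determinant $(\det\gamma)^{N/2}$. A circuit of determinant $-1$ thus requires a primitive $N$th root of unity in the group generated by the numbers $\det\gamma$. For a fixed finite gate set this group has finite torsion, so no such circuit exists for large $n$.

The statement in [OSP] must therefore be read as allowing the sign flip that its proof uses. Alternatively, one may allow one extra qubit. Then $F_1\otimes I$ has an exact circuit of $O(n)$ Toffoli and Clifford gates [B+, §7], and hence of $O(n)$ Clifford+$T$ gates.

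**Remark 2 (other gates).** The gate $R$ serves only to produce the one rotation $e^{\theta J}$ in Lemma 2. Changing that rotation by $\eta$ in operator norm changes the bias by at most $2k\eta$. Taking $\eta=h_0/(4k)$ merely halves $h_0$, and the rest of the proof is unaffected.

By the Solovay–Kitaev theorem [DN], every one-qubit unitary is, up to phase, within $\eta$ of an efficiently computable word of length $\mathrm{polylog}(1/\eta)$ in $H$ and $T$. So the unitary design can also be built from Clifford+$T$ gates, with the same bounds.
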